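# Designing Undecidable Equilibria in Repeated Games with Public Randomisation and Correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the players of a discounted repeated game share a public random signal, or take advice from a mediator, the set of equilibrium payoffs is convex. For two players with pure strategies and public randomisation, this set is a polygon and can be computed exactly. For more players, the known methods only approximate it. We show that no exact method exists. For every rational discount factor in $(0,1)$, we construct a single three-player game with perfect monitoring for which it is undecidable whether a given rational vector is an equilibrium payoff. The result holds for every solution concept between pure subgame-perfect equilibrium with public randomisation and Nash equilibrium with an arbitrary correlation device. It is also undecidable whether some equilibrium of a given three-player game meets a utilitarian or an egalitarian welfare threshold. In the proof, we choose rewards and punishment thresholds so that an efficient equilibrium must carry out the computation of a counter machine.

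## 1. Introduction

Discounted repeated games are the standard model of long-term interaction between self-interested agents, and their central algorithmic problem is to determine which payoffs can be sustained in equilibrium. Most work on this problem lets the players observe a public random signal before each round, which makes the set of equilibrium payoffs convex. The set can then be approximated by iterating the operator of Abreu, Pearce and Stacchetti [APS90, JYC03]. Similar iterations approximate the payoffs of correlated equilibria, in which a mediator sends private recommendations [MG07, MI09, GM25].

Much less is known about exact computation. Abreu and Sannikov [AS14] proved that, with two players, pure strategies and public randomisation, the equilibrium payoffs form a polygon with a bounded number of vertices. Abreu, Brooks and Sannikov [ABS20] extended this work to stochastic games, and showed that with more than two players there can be infinitely many extreme points. This does not by itself rule out an algorithm, since many convex sets with infinitely many extreme points have a simple description. To our knowledge, it has remained open whether one can decide if a given vector is an equilibrium payoff, or if some equilibrium attains a given social welfare, once there are three players. The following example shows what the third player adds.

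**Example 1.1.** Three firms discount the future by $1/2$. From tomorrow on, they are promised payoffs $(x,y,0)$, where $0\le x\le 1$. Today, a public lottery selects one of two projects, which pay $(-1,0,2)$ and $(1,0,-2)$. Suppose that the first firm takes part only if its total expected payoff is at least $0$. The best lottery for the third firm selects the first project with probability $1/2+x/4$, and yields the total payoff $(0,y/2,x)$.

The first firm's promise has passed to the third firm at full value, while the second firm's promise has been halved. Thus, although all firms discount at the same rate, a binding incentive constraint rescales two promises by different factors. With only two firms, a binding constraint would leave just one promise free.

We turn this effect into a computation by choosing rewards and punishment thresholds. This resembles *equilibrium design*, introduced for mean-payoff games by Gutierrez, Najib, Perelli and Wooldridge [GNPW24]. Building on [UW11a], they describe equilibria as paths on which every step is *secure* with respect to punishment values, and then choose rewards so that secure paths satisfy a specification. We work in discounted games with correlation, and our counterpart of the specification is the execution of a counter machine.

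Two obstacles arise. Lotteries can replace a configuration of the machine by an average of other configurations, and a repeated game has no states in which to keep the machine's control. We deal with both through strict convexity. Control states correspond to points of a paraboloid, and counter values to points of a small parabola near each of them. Table 1 lists the results.

| | Two players, public randomisation | Three or more players, public randomisation or correlation |
|---|---|---|
| Equilibrium Payoff | decidable (from [AS14]; Prop. 6.7) | undecidable for one fixed game (Cor. 6.6) |
| Utilitarian Threshold | decidable (from [AS14]; Prop. 6.7) | undecidable (Thm. 7.2) |
| Egalitarian Threshold | decidable (from [AS14]; Prop. 6.7) | undecidable (Thm. 7.2) |

*Table 1. Overview of results. The two-player column concerns pure strategies. The last column holds for each fixed rational discount factor.*

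**Structure of the paper.**

- Section 2 defines the games and solution concepts.
- Section 3 introduces project games and describes their equilibria by secure steps.
- Section 4 encodes counter machines in systems with one real register.
- Section 5 designs the rewards and punishment thresholds.
- Section 6 proves the main theorem.
- Section 7 treats social welfare.
- Section 8 discusses related work and open questions.

## 2. Preliminaries

**Vectors.** Vectors are compared coordinatewise. We write $\mathbf 1$ for the all-ones vector and $\mathbf 1_i$ for the $i$-th unit vector. The supremum of the empty set is $-\infty$.

**Repeated games.** A *stage game* $\mathcal G$ has players $1,\dots,N$, finite action sets $A_1,\dots,A_N$, and a payoff function $g:A\to\mathbb Q^N$, where $A=A_1\times\dots\times A_N$. It is played in rounds $0,1,2,\dots$, and after each round everyone observes the action profile chosen. Throughout, $\delta\in(0,1)$ is a fixed rational discount factor. The payoff of a play $\vec a^{\,0}\vec a^{\,1}\cdots$ is $\sum_{k\ge0}\delta^k g(\vec a^{\,k})$. A *history* is a finite sequence of action profiles.

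**Public randomisation.** Before each round, all players observe a fresh signal drawn uniformly from $[0,1]$. A pure strategy chooses an action as a measurable function of the history and the signals seen so far. We write $\mathcal E^{\rm pub}(\mathcal G)$ for the set of expected payoffs of subgame-perfect equilibria in pure strategies.

**Correlation.** A *correlation device* [Aum74, For86] sends each player a private message before each round. The joint distribution of the messages may depend on all earlier messages and actions. We write $\mathcal E^{\rm cor}(\mathcal G)$ for the set of expected payoffs of Nash equilibria, in possibly randomised strategies, of the game extended with any such device.

A public signal is a correlation device, so $\mathcal E^{\rm pub}(\mathcal G)\subseteq\mathcal E^{\rm cor}(\mathcal G)$. We call a solution concept $\mathcal E$ *intermediate* if
$$\mathcal E^{\rm pub}(\mathcal G)\subseteq\mathcal E(\mathcal G)\subseteq\mathcal E^{\rm cor}(\mathcal G)\quad\text{for all }\mathcal G .$$
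Examples are Nash and subgame-perfect equilibria with public randomisation, in pure or mixed strategies, and extensive-form correlated equilibria.

**Definition 2.1 (Equilibrium Payoff).** Given a stage game $\mathcal G$ and a vector $v\in\mathbb Q^N$:

> Does $v$ belong to $\mathcal E(\mathcal G)$?

**Two-counter machines.** A two-counter machine has finitely many control states and instructions $I=(q,\mathit{op},q')$. The operation $\mathit{op}$ increments a counter, decrements a counter, or tests a counter for zero. A decrement is enabled only if its counter is positive, and a zero test only if its counter is $0$.

By Minsky's theorem [Min67], there are a machine $\mathcal M$ and a state $q_0$ for which the set
$$\mathrm{Inf}=\{n\in\mathbb N:\mathcal M\text{ has an infinite run from }(q_0,n,0)\}$$
is $\Pi^0_1$-hard, and hence undecidable. We fix this machine. We may assume that every state has an outgoing instruction: replace halting by an increment followed by a zero test of the same counter.

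## 3. From Equilibria to Secure Projects

We use stage games in which the players either agree on a project or walk away.

**Definition 3.1 (Project game).** Let $P$ be a finite set of *projects*. Each $p\in P$ has a *reward* $r(p)\in\mathbb Q^3$ and a *temptation* $\theta(p)\in\mathbb Q^3$ with $\theta(p)\ge0$. Let $M$ be the largest coordinate of any reward or temptation, divided by $1-\delta$. The *project game* has three players, each with action set $P\cup\{\bot\}$.

- If player $i$ chooses $p\in P$, she receives $r_i(p)$ when both other players choose $p$, and $-9M$ otherwise.
- If player $i$ chooses $\bot$, she receives $\theta_i(p)$ when both other players choose the same project $p$, and $0$ otherwise.

No discounted payoff exceeds $M$. A player can guarantee $0$ by choosing $\bot$, and the others can hold her to $0$ in the same way. So every punishment value is $0$. In analogy with the secure steps of [GNPW24], we call a project $p$ and a continuation payoff $w\in\mathbb R^3$ a *secure pair* if
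$$r(p)+\delta w\ge\theta(p).$$

The next lemma is the usual self-generation argument [Abr88, APS90].

**Lemma 3.2.** *Let $X\subseteq\mathbb R^3$ be countable and bounded. Suppose that every $x\in X$ is a convex combination of finitely many vectors $r(p)+\delta w$, where $w\in X$ and $(p,w)$ is secure. Then $X\subseteq\mathcal E^{\rm pub}(\mathcal G)$.*

*Proof.* Fix one such combination for each $x\in X$. The players keep track of a promise $x\in X$. The public signal selects a pair $(p,w)$ according to the combination for $x$. Everyone plays $p$, and $w$ becomes the next promise. After any deviation, everyone plays $\bot$ forever.

Since $X$ is bounded, the expected payoff from promise $x$ equals $x$. Once $(p,w)$ has been selected, complying gives player $i$ the payoff $r_i(p)+\delta w_i\ge\theta_i(p)$, while deviating gives her at most $\theta_i(p)$. In the punishment phase, deviating gives at most $0$. The profile is therefore subgame perfect. ∎

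Conversely, private messages do not help the players to avoid the security constraints.

**Lemma 3.3.** *There is a bounded set $V\supseteq\mathcal E^{\rm cor}(\mathcal G)$ such that, for every $\ell\in[1/2,2]^3$,*
$$\sup_{x\in V}\ell\cdot x\ \le\ \max\Big(0,\ \sup\{\ell\cdot(r(p)+\delta w): w\in V,\ (p,w)\text{ secure}\}\Big).$$

*Proof.* Let $U_i^k$ be the payoff of player $i$ from round $k$ onwards, discounted to round $k$. Call a distribution over plays *stable* if, for every history $h$ of length $k$ and positive probability, every player $i$ and every project $p$,
$$\mathbb E\big[\,[a_i^k=p]\cdot U_i^k\ \big|\ h\big]\ \ge\ \Pr\big(\vec a^{\,k}=(p,p,p)\mid h\big)\,\theta_i(p).$$
Here $[\cdot]$ denotes an indicator. Let $V$ be the set of expected payoffs of stable distributions. It is bounded, and it contains $0$.

Consider a Nash equilibrium under some device. Player $i$ could follow her strategy until $h$ has occurred and her strategy selects $p$, and in that event play $\bot$ forever. In round $k$, she would then receive $\theta_i(p)$ whenever both others play $p$, and she would never receive a negative amount from that round on. This deviation is not profitable, which gives the displayed inequality. Hence $\mathcal E^{\rm cor}(\mathcal G)\subseteq V$.

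Now let $x\in V$. Conditioning a stable distribution on its first profile gives a stable distribution on the rest of the play. So
$$x=\sum_{\vec a}\Pr(\vec a)\,\big(g(\vec a)+\delta w(\vec a)\big),\qquad w(\vec a)\in V,$$
where the sum is over first profiles of positive probability. There are three kinds of term.

1. *The profile is $(p,p,p)$.* Apply stability at the empty history. Every other profile with $a_i=p$ gives player $i$ a total of at most $-8M\le0$. Hence $r_i(p)+\delta w_i(p,p,p)\ge\theta_i(p)$ for each $i$, and the pair is secure.
2. *The profile is $(\bot,\bot,\bot)$.* The term has $\ell$-value at most $\delta H$, where $H=\sup_{x\in V}\ell\cdot x$.
3. *Any other profile.* Some player gets at most $-8M$ and the other two get at most $M$ each. The $\ell$-value is at most $-4M+4M=0$.

Writing $S$ for the inner supremum in the statement, we obtain $H\le\max(0,\delta H,S)$. If $H>0$, then $H>\delta H$, so $H\le S$. ∎

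## 4. From Counter Machines to Scaling Systems

We next replace the two counters by one positive real register $t$. The systems below carry weights that will allow us to measure an illegal step by a loss against the function $t^2$.

**Definition 4.1 (Scaling system).** A *scaling system* is a finite directed multigraph with the following rational data.

- Each node $s$ is a *choice* node or a *lottery* node, and has a *gain* $c_s>0$.
- Each edge $m$, called a *move*, has a target $m^+$, a *weight* $\gamma_m\in(0,1)$, a *multiplier* $k_m>0$ and a *stake* $b_m\ge0$.

Put $c(m)=b_m+\gamma_mk_m^2c_{m^+}$. We require that:

- a choice node $s$ has at least one move, and $c(m)=c_s$ for all of its moves;
- a lottery node $s$ has exactly two moves $m_1,m_2$, and $c(m_1)+c(m_2)=2c_s$.

A *configuration* is a pair $(s,t)$ with $t>0$. A move $m$ from $s$ is *legal* at $t$ if $b_m=0$ or $t=1$, and it *leads to* $(m^+,k_mt)$. A set $W$ of configurations is *winning* if its registers are bounded and, for every $(s,t)\in W$:

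- if $s$ is a choice node, some move of $s$ is legal at $t$ and leads into $W$;
- if $s$ is a lottery node, both moves of $s$ are legal at $t$ and lead into $W$.

The definition of $c(m)$ gives the identity
$$b_m(2t-1)+\gamma_mc_{m^+}(k_mt)^2=c(m)\,t^2-b_m(t-1)^2. \tag{1}$$
Its last term vanishes exactly when $m$ is legal at $t$.

**Encoding the counters.** Choose a positive integer $d_1$ so large that $R=(1+1/d_1)^2$ satisfies
$$R<2\qquad\text{and}\qquad\delta R^2<1 .$$
Choose a prime $d_2>d_1+1$ that divides neither the numerator nor the denominator of $\delta$. Put
$$R'=(1+1/d_2)^2,\qquad \alpha=\delta^2(1+1/d_1),\qquad\beta=\delta^2(1+1/d_2).$$
Then $1<R'<R$ and $\alpha^2<\beta<\alpha<1$. The prime $d_2$ occurs in the factorisation of $\beta$ but not in that of $\alpha$. Hence the numbers $\alpha^{n_1}\beta^{n_2}$, for $n_1,n_2\in\mathbb Z$, are pairwise distinct. We encode counter values $(n_1,n_2)$ by $t=\alpha^{n_1}\beta^{n_2}$.

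To each instruction $I$ we assign a number $k_I$ and a set $\Gamma_I$.

- Increments have $k_I=\alpha$ or $\beta$, and decrements have $k_I=1/\alpha$ or $1/\beta$, according to the counter. In both cases $\Gamma_I=\{\alpha,\beta\}$.
- Zero tests have $k_I=1$. We take $\Gamma_I=\{\beta\}$ for the first counter and $\Gamma_I=\{\alpha\}$ for the second.

Let $\langle\Gamma_I\rangle$ be the set of finite products of elements of $\Gamma_I$, including $1$. Instruction $I$ is enabled at the values encoded by $t$ if and only if $k_It\in\langle\Gamma_I\rangle$. In that case $k_It$ encodes the new values.

**The system.** Every control state of $\mathcal M$ is a choice node of gain $1$. For each instruction $I=(q,\mathit{op},q')$, we add a lottery node $\mathsf{lot}_I$ of gain $1/(\alpha^2k_I^2)$ and a choice node $\mathsf{chk}_I$ of gain
$$G_I=\frac{2}{\alpha^4k_I^2}-1 .$$
This gain is positive because $\alpha^2k_I\le\alpha^2/\beta<1$. The moves for $I$ are as follows.

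| Move | Weight | Multiplier | Stake |
|---|---|---|---|
| $q\to\mathsf{lot}_I$ | $\alpha^2$ | $k_I$ | $0$ |
| $\mathsf{lot}_I\to q'$ | $\alpha^2$ | $1$ | $0$ |
| $\mathsf{lot}_I\to\mathsf{chk}_I$ | $\alpha^2$ | $1$ | $0$ |
| $\mathsf{chk}_I\to\mathsf{chk}_I$, one for each $\xi\in\Gamma_I$ | $\xi^2$ | $1/\xi$ | $0$ |
| $\mathsf{chk}_I\to\mathsf{chk}_I$ | $\alpha^2$ | $1$ | $(1-\alpha^2)G_I$ |

The values $c(m)$ of the five rows are $1$, $\alpha^2$, $\alpha^2G_I$, $G_I$ and $G_I$. So the requirements of Definition 4.1 hold.

**Lemma 4.2.** *If $(q_0,\alpha^n)$ belongs to a winning set, then $n\in\mathrm{Inf}$. If $n\in\mathrm{Inf}$, then $(q_0,\alpha^n)$ belongs to a countable winning set whose registers are at most $1$.*

*Proof.* Let $W$ be winning and let $(\mathsf{chk}_I,t)\in W$. Follow legal moves inside $W$. Each move without a stake multiplies the register by at least $1/\alpha>1$, and the registers of $W$ are bounded. So the move with a stake is eventually taken, and at that point the register is $1$. Hence $t\in\langle\Gamma_I\rangle$.

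Now let $(q,t)\in W$, where $t$ encodes counter values. For some $I=(q,\mathit{op},q')$, the set $W$ contains $(\mathsf{lot}_I,k_It)$. It therefore contains both $(\mathsf{chk}_I,k_It)$ and $(q',k_It)$. The first shows that $I$ is enabled, and the second encodes the next configuration of $\mathcal M$. Repeating the argument gives an infinite run.

Conversely, take an infinite run. Collect its encoded configurations, the lottery configurations between them, and all $(\mathsf{chk}_I,t)$ with $t\in\langle\Gamma_I\rangle$. This set is countable and winning, and its registers are at most $1$. ∎

## 5. Designing the Game

We will represent a configuration $(s,t)$ by a vector of welfare weights $\lambda_s+2\eta t\nu_s$, where $\eta>0$ is small. The vector $\lambda_s$ identifies the node, and the tilt in direction $\nu_s$ records the register. A binding incentive constraint raises the weight of one player and leaves the other two unchanged. We first arrange the system so that each move has this form.

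### 5.1. Placing the nodes

**Definition 5.1 (Placement).** A *placement* assigns to each node $s$ a player $i_s$ and vectors $\lambda_s,\nu_s\in\mathbb Q^3$ such that the following hold.

- **(P1)** The vectors $\lambda_s$ are pairwise distinct, lie in $[1/R,R]^3$, and have third coordinate $1$.
- **(P2)** The vectors $\lambda_s$, $\nu_s$ and $\mathbf 1_{i_s}$ are linearly independent.
- **(P3)** For each move $m$ from $s$ to $s'$, there are $\mu_m>0$ and $\mu'_m\in\mathbb Q$ with
$$\gamma_m\lambda_{s'}-\delta\lambda_s=\mu_m\mathbf 1_{i_{s'}},\qquad \gamma_mk_m\nu_{s'}-\delta\nu_s=\mu'_m\mathbf 1_{i_{s'}}.$$
- **(P4)** If $s$ is a lottery node, both of its targets $s'$ satisfy $i_{s'}=i_s$.

**Lemma 5.2.** *There is a scaling system that has a placement, contains $q_0$ as a choice node of gain $1$, and satisfies Lemma 4.2.*

*Proof.* In the system of Section 4, each move $m$ has weight $\delta^4\Lambda_m$ with $\Lambda_m\in\{R,R'\}$. Replace each move $m$, from $s$ to $s'$, by a path
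$$s\to m^1\to m^2\to m^3\to s'$$
through three new choice nodes. The four moves have weights $\delta,\delta,\delta\Lambda_m,\delta$ and multipliers $1,1,1,k_m$. The first has stake $b_m$, and the others have stake $0$. The new gains are
$$c_{m^3}=\delta k_m^2c_{s'},\qquad c_{m^2}=\delta\Lambda_mc_{m^3},\qquad c_{m^1}=\delta c_{m^2}.$$
The first move of the path then has the same value $c(\cdot)$ as $m$, so the result is a scaling system. A new winning set restricts to an old one. An old winning set extends to a new one without introducing new register values. Thus Lemma 4.2 still holds.

Choose distinct rationals $\omega_s,\omega_m\in(1,R')$, one for each old node and each old move. Choose them so that every $\omega_m$ exceeds every $\omega_s$ and the quotients $\omega_m/\Lambda_m$ are distinct. Place the nodes as follows.

| Node | Player | $\lambda$ | $\nu$ |
|---|---|---|---|
| old node $s$ | $1$ | $(\omega_s,1,1)$ | $(0,1,0)$ |
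| $m^1$ | $1$ | $(\omega_m,1,1)$ | $(-1,1,0)$ |
| $m^2$ | $2$ | $(\omega_m,\Lambda_m,1)$ | $(-1,k_m\Lambda_m,0)$ |
| $m^3$ | $3$ | $(\omega_m/\Lambda_m,1,1)$ | $(-1/\Lambda_m,k_m,0)$ |

Condition (P1) follows from the choice of the $\omega$'s, together with $\omega_m/\Lambda_m<1<\Lambda_m$. Condition (P4) holds because old nodes and the nodes $m^1$ have player $1$.

For (P2), delete the coordinate of the node's player from $\lambda$ and $\nu$. The resulting determinants are $-1$, $-1$, $1$ and $(k_m\omega_m+1)/\Lambda_m$, all non-zero.

For (P3), the first differences along the four moves are
$$\delta(\omega_m-\omega_s)\mathbf 1_1,\quad\delta(\Lambda_m-1)\mathbf 1_2,\quad\delta(\Lambda_m-1)\mathbf 1_3,\quad\delta(\omega_{s'}-\omega_m/\Lambda_m)\mathbf 1_1,$$
each with a positive coefficient. The second differences are
$$-\delta\mathbf 1_1,\quad\delta(k_m\Lambda_m-1)\mathbf 1_2,\quad 0,\quad(\delta/\Lambda_m)\mathbf 1_1 .$$
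∎

From now on, nodes and moves are those of this placed system.

### 5.2. Rewards and temptations

Give each node $s$ the *anchor*
$$z_s=\big(2\lambda_{s,1},\ 2\lambda_{s,2},\ 9-\lambda_{s,1}^2-\lambda_{s,2}^2\big).$$
All of its coordinates exceed $1$. As for the quadratic scoring rule [Bri50], expanding the products gives
$$\lambda_s\cdot z_s-\lambda_s\cdot z_{s'}=\|\lambda_s-\lambda_{s'}\|_2^2. \tag{2}$$
Let $\Delta>0$ be the least value of (2) over pairs $s\ne s'$.

By (P2), there is a unique vector $e=\Phi_s(u,y,\tau)$ with
$$\nu_s\cdot e=u,\qquad\lambda_s\cdot e=y,\qquad e_{i_s}=\tau .$$
The map $\Phi_s$ is linear and has rational coefficients.

The construction uses two rational parameters $\eta,\rho\in(0,1]$, fixed below. The configuration $(s,t)$ will correspond to the payoff $z_s+\rho\,y_s(t)$, where
$$y_s(t)=\Phi_s(c_st,\ -\eta c_st^2,\ 0).$$
Fix a rational $K>0$ with $\|y_s(t)\|_\infty\le K$ for all $s$, all $t\in[0,1]$ and all $\eta\in(0,1]$.

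**Projects.** A project is a pair $(m,\tau)$ of a move and a number.

- Each move $m$ of a choice node gives two projects, $(m,K)$ and $(m,-K)$.
- A lottery node with moves $m_1,m_2$ gives two projects, $(m_1,1)$ and $(m_2,-1)$.

For $p=(m,\tau)$, with $m$ going from $s$ to $s'$, define
$$
\begin{aligned}
o_p&=\Phi_s(b_m,\ -\eta b_m,\ \tau),\\
r(p)&=z_s-\delta z_{s'}+\rho\,o_p,\\
\theta(p)&=z_s+\rho\big(o_p-\delta K(\mathbf 1-\mathbf 1_{i_{s'}})\big).
\end{aligned}
$$
We call $p$ a *project of $s$*. If $w=z_{s'}+\rho e'$, then
$$r(p)+\delta w=z_s+\rho\,(o_p+\delta e'), \tag{3}$$
and consequently
$$(p,w)\text{ is secure}\iff e'\ge-K\mathbf 1\ \text{ and }\ e'_{i_{s'}}\ge0. \tag{4}$$

**Constants.** Let $D$ bound $\|o_p\|_\infty$ for all $p$ and all $\eta\in(0,1]$. Put
$$X_0=\frac{3RD+3\delta R^3K}{1-\delta R^2},\qquad C=R(X_0+3RK),$$
$$T=\max\Big(1,\ \max_s\frac{C\|\nu_s\|_1}{c_s}\Big),\qquad B=T^2\max_sc_s .$$
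None of these depends on $\eta$ or $\rho$. For $t\in[0,T]$ and $|\sigma|\le B$, define the weights
$$\ell_s(t,\sigma)=\lambda_s+\eta\,(2t\nu_s+\sigma\mathbf 1_{i_s}).$$

First choose $\eta$ so small that, for all such $s$, $t$ and $\sigma$:

- **(C1)** $\ell_s(t,\sigma)\in[1/2,2]^3$;
- **(C2)** $\ell_s(t,\sigma)\cdot(z_s-z_{s'})\ge\Delta/2$ for every $s'\ne s$;
- **(C3)** $\mu_m/\eta\ge2T|\mu'_m|+2B$ for every move $m$.

This is possible by (P1), (2) and (P3). Then choose $\rho$ so small that:

- **(C4)** $\theta(p)\ge0$ for every $p$, and $6\rho(D+2C)<\min(1,\Delta/2)$.

Let $\mathcal G_\delta$ be the resulting project game. It depends only on $\delta$ and the fixed machine $\mathcal M$.

## 6. Undecidability of Equilibrium Payoffs

### 6.1. From computations to equilibria

**Lemma 6.1.** *Let $W$ be a countable winning set whose registers are at most $1$. Then $z_s+\rho\,y_s(t)\in\mathcal E^{\rm pub}(\mathcal G_\delta)$ for all $(s,t)\in W$.*

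*Proof.* We apply Lemma 3.2 to the set of these payoffs. Let $(s,t)\in W$, and let $m$ be a move that is legal at $t$ and leads to $(s',k_mt)\in W$. Put $e'=y_{s'}(k_mt)$. Then $\|e'\|_\infty\le K$ and $e'_{i_{s'}}=0$. By (4), every project $p=(m,\tau)$ forms a secure pair with $z_{s'}+\rho e'$.

Since $e'_{i_{s'}}=0$, condition (P3) gives
$$\delta\nu_s\cdot e'=\gamma_mk_m^2c_{s'}\,t,\qquad\delta\lambda_s\cdot e'=-\eta\,\gamma_mk_m^2c_{s'}\,t^2 .$$
Legality gives $b_m=b_mt=b_mt^2$. Therefore
$$o_p+\delta e'=\Phi_s\big(c(m)t,\ -\eta\,c(m)t^2,\ \tau+\delta e'_{i_s}\big).$$

If $s$ is a choice node, then $c(m)=c_s$. The third argument is non-negative for $\tau=K$ and non-positive for $\tau=-K$. So a convex combination of these two vectors equals $y_s(t)$.

If $s$ is a lottery node, then $e'_{i_s}=0$ for both moves, by (P4). The third arguments are $1$ and $-1$, and the two values $c(m)$ have average $c_s$. So the average of the two vectors equals $y_s(t)$.

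In both cases, (3) gives the decomposition required by Lemma 3.2. ∎

### 6.2. From equilibria to computations

Let $V$ be the set given by Lemma 3.3 for $\mathcal G_\delta$. The *cap* of a node $s$ is
$$\mathrm{Cap}_s=\{e:\ z_s+\rho e\in V,\ \ e\ge-K\mathbf 1,\ \ e_{i_s}\ge0\}.$$
By (4), the secure continuations in $V$ for a project with target $s$ are exactly the points $z_s+\rho e$ with $e\in\mathrm{Cap}_s$. We first show that they all lie close to the anchor.

**Lemma 6.2.** *Every $e\in\mathrm{Cap}_s$ satisfies $\|e\|_\infty\le C$.*

*Proof.* Let
$$X=\max\Big(0,\ \max_s\,\sup_{w\in V}\lambda_s\cdot(w-z_s)/\rho\Big),$$
which is finite. For $e'\in\mathrm{Cap}_{s'}$, put $f=e'+K\mathbf 1$. Then $f\ge0$ and $\lambda_{s'}\cdot f\le X+3RK$. By (P1), every node $s''$ satisfies
$$\lambda_{s''}\cdot e'\le\lambda_{s''}\cdot f\le R^2(X+3RK).$$

Consider a secure pair $(p,w)$ with $w\in V$, where $p$ is a project of $s$. By (2), $\lambda_{s''}\cdot z_s\le\lambda_{s''}\cdot z_{s''}$. Hence, by (3),
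$$\lambda_{s''}\cdot\big(r(p)+\delta w-z_{s''}\big)/\rho\ \le\ 3RD+\delta R^2(X+3RK).$$
Since $\lambda_{s''}\cdot z_{s''}>0$, Lemma 3.3 yields $X\le3RD+\delta R^2(X+3RK)$. Thus $X\le X_0$.

Each coordinate of $f$ is now at most $R(X_0+3RK)=C$. Finally, $-K\mathbf 1\le e'\le f$ and $K\le C$. ∎

For $t\ge0$, define
$$F_s(t)=\sup_{e\in\mathrm{Cap}_s}\Big(\frac{\lambda_s\cdot e}{\eta}+2t\,\nu_s\cdot e-Be_{i_s}\Big),$$
$$\mathrm{val}_m(t)=b_m(2t-1)+\gamma_mF_{m^+}(k_mt).$$
The next lemma shows that the weights $\ell_s(t,\sigma)$ single out the projects of $s$, and that they pass the register on correctly.

**Lemma 6.3.** *Let $t\in[0,T]$ and $|\sigma|\le B$, with $\sigma=0$ if $s$ is a choice node. Put $\ell=\ell_s(t,\sigma)$. If $z_s+\rho e\in V$ and $\ell\cdot e\ge-6C$, then*
$$\frac{\ell\cdot e}{\eta}\ \le\ \max_{(m,\tau)\text{ a project of }s}\big(\sigma\tau+\mathrm{val}_m(t)\big).$$

*Proof.* By (C1) and (C4),
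$$\ell\cdot(z_s+\rho e)\ge\ell\cdot z_s-6\rho C>0 .$$
So, by Lemma 3.3, $\ell\cdot(z_s+\rho e)$ is at most the supremum of the $\ell$-values of secure pairs with continuation in $V$.

By (3), Lemma 6.2, (C2) and (C4), a project of another node gives at most
$$\ell\cdot z_s-\Delta/2+6\rho(D+C)\ <\ \ell\cdot z_s-6\rho C .$$
Only projects of $s$ can therefore account for this supremum. Hence $\ell\cdot e$ is at most the supremum of $\ell\cdot(o_p+\delta e')$ over projects $p=(m,\tau)$ of $s$ and $e'\in\mathrm{Cap}_{m^+}$.

Fix such $p$ and $e'$, and put $s'=m^+$ and $j=i_{s'}$. The definition of $o_p$ gives
$$\frac{\ell\cdot o_p}{\eta}=b_m(2t-1)+\sigma\tau .$$
By (P3),
$$\frac{\delta\,\ell\cdot e'}{\eta}=\gamma_m\Big(\frac{\lambda_{s'}\cdot e'}{\eta}+2k_mt\,\nu_{s'}\cdot e'\Big)-\Big(\frac{\mu_m}{\eta}+2t\mu'_m\Big)e'_j+\delta\sigma e'_{i_s}.$$
If $\sigma\ne0$, then $s$ is a lottery node, and $i_s=j$ by (P4). Since $e'_j\ge0$, condition (C3) bounds the sum of the last two terms by $-Be'_j\le-\gamma_mBe'_j$. The right-hand side is thus at most $\gamma_mF_{s'}(k_mt)$. Adding the two estimates proves the lemma. ∎

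If $e\in\mathrm{Cap}_s$, then $\ell\cdot e\ge-6C$ by Lemma 6.2, and $\sigma e_{i_s}\ge-Be_{i_s}$. So, for $t$ and $\sigma$ as in Lemma 6.3,
$$F_s(t)\le\max_{(m,\tau)\text{ a project of }s}\big(\sigma\tau+\mathrm{val}_m(t)\big). \tag{5}$$

Call a configuration $(s,t)$ *tight* if $F_s(t)=c_st^2$.

**Lemma 6.4.**

1. *For every move $m$ and every $t>0$, we have $\mathrm{val}_m(t)\le c(m)t^2$. Equality holds if and only if $m$ is legal at $t$ and leads to a tight configuration.*
2. *The tight configurations form a winning set.*

*Proof.* If $\mathrm{Cap}_s$ is empty, then $F_s=-\infty$. Otherwise, by Lemma 6.2, $F_s$ is finite and Lipschitz with constant $2C\|\nu_s\|_1\le2c_sT$. In that case $F_s(t)-c_st^2$ is strictly decreasing on $[T,\infty)$. Hence
$$Y=\max\Big(0,\ \max_s\,\sup_{t\ge0}\big(F_s(t)-c_st^2\big)\Big)$$
is finite, and its value is unchanged if $t$ is restricted to $[0,T]$.

Let $\gamma<1$ be the largest weight of a move. By (1), for all $m$ and $t\ge0$,
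$$\mathrm{val}_m(t)\le c(m)t^2+\gamma Y .$$
Take $t\in[0,T]$. At a choice node, (5) with $\sigma=0$ gives $F_s(t)\le c_st^2+\gamma Y$. At a lottery node, use
$$\sigma_0=\tfrac12\big(c(m_2)-c(m_1)\big)t^2 .$$
Both values $c(m_1),c(m_2)$ are positive and their sum is $2c_s$, so $|\sigma_0|<B$. Moreover,
$$\sigma_0+c(m_1)t^2=-\sigma_0+c(m_2)t^2=c_st^2 . \tag{6}$$
So (5) again gives $F_s(t)\le c_st^2+\gamma Y$. It follows that $Y\le\gamma Y$, and hence $Y=0$.

We now know that $F_s(t)\le c_st^2$ for all $s$ and all $t\ge0$. Together with (1), this proves part 1.

For part 2, let $(s,t)$ be tight. The function $F_s(t)-c_st^2$ is non-positive at $T$ and strictly decreasing beyond $T$, so $t\le T$. In particular, the registers of tight configurations are bounded.

If $s$ is a choice node, (5) gives a move with $\mathrm{val}_m(t)\ge c_st^2=c(m)t^2$. By part 1, this move is legal and leads to a tight configuration.

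Let $s$ be a lottery node, and suppose that $\mathrm{val}_{m_1}(t)<c(m_1)t^2$. Take $\sigma\le B$ slightly larger than $\sigma_0$. By (6) and part 1, both $\sigma+\mathrm{val}_{m_1}(t)$ and $-\sigma+\mathrm{val}_{m_2}(t)$ are then smaller than $c_st^2$. This contradicts (5). If instead $\mathrm{val}_{m_2}(t)<c(m_2)t^2$, take $\sigma$ slightly smaller than $\sigma_0$ and argue in the same way. So equality holds for both moves, and part 1 completes the proof. ∎

### 6.3. The main result

For $n\in\mathbb N$, put
$$v(n)=z_{q_0}+\rho\,y_{q_0}(\alpha^n),\qquad\ell(n)=\ell_{q_0}(\alpha^n,0).$$
Both vectors are rational and computable from $n$. By (C1), $\ell(n)$ is strictly positive.

**Theorem 6.5.** *For every $n\in\mathbb N$, the following are equivalent:*

1. *$n\in\mathrm{Inf}$;*
2. *$v(n)\in\mathcal E^{\rm pub}(\mathcal G_\delta)$;*
3. *some $w\in\mathcal E^{\rm cor}(\mathcal G_\delta)$ satisfies $\ell(n)\cdot w\ge\ell(n)\cdot v(n)$.*

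*Proof.* Lemmas 5.2 and 6.1 show that statement 1 implies statement 2. Statement 2 implies statement 3, with $w=v(n)$.

Assume statement 3. Put $t=\alpha^n$ and write $w=z_{q_0}+\rho e$. Since $c_{q_0}=1$,
$$\ell(n)\cdot e\ \ge\ \ell(n)\cdot y_{q_0}(t)\ =\ -\eta t^2+2\eta t^2\ =\ \eta t^2 .$$
As $w\in V$, Lemma 6.3 gives a move $m$ of $q_0$ with $\mathrm{val}_m(t)\ge t^2=c(m)t^2$. By Lemma 6.4, this move is legal and leads to a tight configuration. So the tight configurations, together with $(q_0,t)$, form a winning set. By Lemma 5.2, $n\in\mathrm{Inf}$. ∎

**Corollary 6.6.** *For every rational $\delta\in(0,1)$ and every intermediate solution concept $\mathcal E$, Equilibrium Payoff is $\Pi^0_1$-hard, and hence undecidable, even for the fixed three-player game $\mathcal G_\delta$. Moreover, the set $\mathcal E(\mathcal G_\delta)$ is not semialgebraic.*

*Proof.* By Theorem 6.5, $v(n)\in\mathcal E(\mathcal G_\delta)$ if and only if $n\in\mathrm{Inf}$. This proves hardness.

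If the set were semialgebraic, its preimage under the polynomial map $t\mapsto z_{q_0}+\rho\,y_{q_0}(t)$ would be a finite union of points and intervals. Since $\alpha^n$ decreases to $0$, the set $\mathrm{Inf}$ would be finite or cofinite, and hence decidable. ∎

The hardness extends to any larger number of players, by adding players with one action and payoff $0$. For $\mathcal E^{\rm pub}$, it does not extend to fewer players. We record this consequence of earlier work.

**Proposition 6.7.** *Given a two-player stage game $\mathcal G$ and a rational polyhedron $Z$, it is decidable whether $\mathcal E^{\rm pub}(\mathcal G)$ meets $Z$.*

*Proof.* For a non-empty compact convex set $W$, let $\mathcal B(W)$ be the convex hull of the vectors $g(\vec a)+\delta w$ with $w\in W$ such that, for all $i$ and $a'_i$,
$$g_i(\vec a)+\delta w_i\ \ge\ g_i(a'_i,\vec a_{-i})+\delta\min_{w'\in W}w'_i .$$
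We use two known facts. First, every such $W$ with $W\subseteq\mathcal B(W)$ is contained in $\mathcal E^{\rm pub}(\mathcal G)$, and this set, if non-empty, has that property itself [APS90, AS14]. Second, with two players it has at most $3|A|$ extreme points [AS14].

The answer is therefore positive exactly when there are $3|A|$ points whose convex hull $W$ meets $Z$ and satisfies $W\subseteq\mathcal B(W)$. By Carathéodory's theorem, this is a first-order sentence over the ordered field of reals, whose theory is decidable. ∎

## 7. Equilibrium Payoffs with Social Welfare

A designer is often interested in the best equilibrium rather than in one particular payoff. We consider the two welfare measures used in [GNPW24].

**Definition 7.1 (Utilitarian and Egalitarian Threshold).** Given a stage game $\mathcal G$ and a rational number $h$:

> *Utilitarian Threshold:* does some $w\in\mathcal E(\mathcal G)$ satisfy $\sum_iw_i\ge h$?
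>
> *Egalitarian Threshold:* does some $w\in\mathcal E(\mathcal G)$ satisfy $\min_iw_i\ge h$?

For correlated equilibria of a game played once, both problems are linear programs. Repetition makes them undecidable.

**Theorem 7.2.** *For every rational $\delta\in(0,1)$ and every intermediate solution concept, both threshold problems are $\Pi^0_1$-hard for three-player games.*

*Proof.* A positive affine transformation of a player's stage payoffs does not change the equilibria that define $\mathcal E^{\rm pub}$ and $\mathcal E^{\rm cor}$.

For the utilitarian problem, multiply the payoffs of player $i$ in $\mathcal G_\delta$ by $\ell_i(n)$, and take $h=\ell(n)\cdot v(n)$. For the egalitarian problem, subtract $(1-\delta)v_i(n)$ from every stage payoff of player $i$, and take $h=0$.

If $n\in\mathrm{Inf}$, the equilibrium from statement 2 of Theorem 6.5 meets the threshold in both cases. Conversely, an equilibrium that meets either threshold has an original payoff $w$ with $\ell(n)\cdot w\ge\ell(n)\cdot v(n)$. In the egalitarian case, this holds because $w\ge v(n)$ and $\ell(n)$ is positive. Hence $n\in\mathrm{Inf}$. ∎

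**Remark 7.3.** The results carry over to mean-payoff objectives in three-player stochastic games with one non-absorbing state. After a profile $\vec a$, let the game move with probability $1-\delta$ to an absorbing state of weight $g(\vec a)$, and otherwise stay where it is. Until absorption, strategies are those of the repeated game. The expected mean payoff is $1-\delta$ times the expected discounted payoff, so the equilibrium payoffs agree up to this factor.

## 8. Conclusions & Related and Future Work

**Exact vs. approximate computation: connections with economic theory.** The closest earlier results are those of [AS14] and [ABS20]. Corollary 6.6 shows that the exact solvability of the two-player case ends at three players, and that the difficulty goes beyond having infinitely many extreme points. It concerns exact questions only, and is consistent with the approximation methods of [APS90, JYC03].

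The way our welfare weights evolve is familiar from recursive contracts, where a binding participation constraint adds its multiplier to the weight of the constrained agent [MM19]. Condition (P3) prescribes these multipliers so that they perform arithmetic.

**Correlated vs. independent play: connections with computer science.** Ummels and Wojtczak proved that constrained existence of Nash equilibria is undecidable in stochastic and limit-average games on graphs [UW11a, UW11b]. Bouyer, Markey and Stan obtained undecidability with three players in concurrent terminal-reward games [BMS14]. See [Bri26, BHT26] for recent accounts and decidable relaxations. These results are stated for independent strategies, and their reductions keep the control of the machine in the states of the game. Our game has a single state, and the reduction tolerates arbitrary correlation.

Several ingredients come from elsewhere. Encoding two counters as exponents goes back to Minsky [Min67]. Chodil and Kučera placed counter values at extreme points of a convex set, to prevent averaging, in their undecidability proof for probabilistic CTL [CK24]. Our lottery nodes obtain the average of two sets as a section of a convex hull, as in the Cayley trick [HRS00]. What we add is the realisation of these operations by the incentive constraints of three players in a single stage game.

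**Finite vs. infinite horizons: connections with AI.** Optimal correlated equilibria can be computed efficiently in two-player turn-taking stochastic games with a finite horizon [ZCC23]. For infinite horizons, the algorithms of [MG07, MI09, GM25] return approximations. Theorem 7.2 shows that, with three or more players, no algorithm can always compare the optimal welfare exactly with a given rational, even when the game has one state and the discount factor is fixed.

**Future work.** We have not settled the two-player problem for $\mathcal E^{\rm cor}$, nor the two-player problem with imperfect public monitoring. In both settings, one incentive constraint can involve several continuation payoffs, and this may be able to replace our third player. Our games also have many actions. It would be useful to find the least number of actions that leads to undecidability, and to identify natural classes of three-player games whose equilibrium payoffs can be computed exactly.
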